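\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\HF}{\mathrm{HF}^+}
\newcommand{\HFe}{\mathrm{HF}^+_{\mathrm{ev}}}
\newcommand{\HFo}{\mathrm{HF}^+_{\mathrm{odd}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proof}[1]{\medskip\noindent\textit{Proof of #1.}}
\newcommand{\Done}[1]{\hspace*{\fill} $\square$(#1)\par\medskip}

\begin{document}
\baselineskip 14pt

\title{Knots in twist families of L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

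\begin{abstract}
Twisting a knot $K$ along an unknotted circle $c$ gives a twist family $\{K_n\}$.
Motegi asked which knots lie in a twist family containing infinitely many L-space knots,
and whether the circle $c$ then comes from a Seifert surgery on $K$.
We show that the large surgeries on every member of such a family have Heegaard Floer homology in even degrees only.
Hence each member has non-negative torsion coefficients and at most two prime summands,
and its Alexander polynomial determines its genus and whether it is fibered.
In particular, the figure-eight knot lies in no such family.
We answer the second question in the negative:
there are twist families of hyperbolic L-space knots for which $c$ has hyperbolic complement in every nontrivial surgery on $K$.
All but finitely many of their members have no exceptional surgery.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

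Unless stated otherwise, Floer homology has coefficients in $\Z/2\Z$.
A rational homology $3$--sphere $Y$ is an \textit{L-space} if
$\dim \widehat{\mathrm{HF}}(Y) = |H_1(Y;\Z)|$.
For a knot $K$ in $S^3$, let $K(r)$ be the result of $r$--surgery, $g(K)$ the genus, and $K^*$ the mirror image.
We call $K$ a \textit{positive} (resp. \textit{negative}) \textit{L-space knot} if $K(r)$ is an L-space for some $r>0$ (resp. $r<0$),
and an \textit{L-space knot} in either case.
If $K$ is a positive L-space knot, then $K(r)$ is an L-space for every $r>2g(K)$ \cite{OSrational},
and $K$ is a fibered knot which supports the tight contact structure and satisfies $\tau(K)=g(K)$ \cite{OSlens, Ni, Hedden}.

Let $c$ be an unknotted circle in $S^3-K$ which bounds no disk meeting $K$ at most once, and put $\omega=|\mathrm{lk}(K,c)|$.
The $n$--twist along $c$, i.e. $(-1/n)$--surgery on $c$, sends $K$ to a knot $K_n$ and the slope $r$ to $r+n\omega^2$.
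Motegi raised the following question.

\begin{question}[{\cite[Question~1.1]{Motegi}}]
\label{which knots}
For which knots $K$ can we choose $c$ so that $K_n$ is an L-space knot for infinitely many $n$?
Which circles $c$ have this property?
\end{question}

We call such a knot $K$ \textit{twistable}.
Torus knots and hyperbolic Berge knots are twistable \cite{Motegi}, and so are $1$--bridge braids \cite{GLV}.
Baker and Motegi \cite{BM1, BM2} found conditions on the link $K\cup c$, and on the knots $K_n$ for large $|n|$.
The knot $K$ itself, however, may lie arbitrarily far from the L-space knots in the family, and need not resemble them.

\begin{example}
\label{pretzel}
The pretzel knots $P(-2,3,2n+1)$ form a twist family, and they are L-space knots for $n\ge 0$ \cite{OSlens}.
For $n=-1$ we obtain the non-fibered knot $5_2$, up to mirror image.
Hence $5_2$ is twistable.
\end{example}

To our knowledge no knot has been shown not to be twistable.
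Our first result says that one property of L-space knots passes to every member of the family.
For a rational homology $3$--sphere $Y$, write
$\HF(Y)=\HFe(Y)\oplus\HFo(Y)$
for the splitting given by the canonical mod $2$ grading, in which the image of $\mathrm{HF}^\infty(Y)$ is even.

\begin{definition}[\textbf{even knot}]
\label{even}
A knot $K$ is \textit{even} if $\HFo(K(r))=0$ for every integer $r>2g(K)$.
\end{definition}

\begin{theorem}
\label{main}
If a twist family $\{K_n\}$ contains infinitely many L-space knots, then $K_n$ is even for all integers $n$.
Thus every twistable knot is even.
\end{theorem}

Write the Alexander polynomial as $\Delta_K(t)=a_0+\sum_{k>0}a_k(t^k+t^{-k})$ with $\Delta_K(1)=1$.
The \textit{torsion coefficients} of $K$ are $t_s(K)=\sum_{k>s}(k-s)a_k$ for $s\ge 0$.

\begin{corollary}
\label{classical}
Let $K$ be a twistable knot of genus $g>0$.
\begin{enumerate}
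\item We have $t_s(K)\ge 0$ for all $s\ge 0$, and $t_s(K)>0$ for $0\le s<|\tau(K)|$.
\item We have $a_g=\dim\HFK(K,g)>0$. Hence $\deg\Delta_K=g$ and $\Delta_K''(1)>0$, and $K$ is fibered if and only if $a_g=1$.
\item $K$ has at most two prime summands.
\end{enumerate}
\end{corollary}

This settles Question~\ref{which knots} for the smallest knots.

\begin{corollary}
\label{small}
Up to mirror image, the twistable prime knots with at most six crossings are $3_1$, $5_1$ and $5_2$.
In particular, every twist family containing the figure-eight knot has only finitely many L-space knots.
\end{corollary}

A two-bridge knot of genus $g$ bounds a linear plumbing of $2g$ unknotted annuli with $b_1,\dots,b_{2g}$ full twists, where $b_i\ne 0$.
We denote it by $B(b_1,\dots,b_{2g})$.

\begin{corollary}[\textbf{two-bridge knots}]
\label{two-bridge}
Up to mirror image, a twistable two-bridge knot is $B(a,b)$ or $B(a,1,\dots,1)$ for some $a,b>0$.
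\end{corollary}

In fact two L-space knots already constrain the whole family.
Below, $V_s(K)$ denotes the usual non-negative integer obtained from $\mathrm{CFK}^\infty(K)$; see Section~\ref{even knots}.

\begin{theorem}
\label{two knots}
Suppose that $\omega\ne 0$, and that $K_a$ and $K_b$ are positive L-space knots for some $a<b$.
\begin{enumerate}
\item If $n\le b$, then $K_n$ is even, and $t_s(K_n)\ge V_s(K_n)$ for all $s\ge 0$.
\item If $n\ge a$, then $\mathrm{HF}^+_{\mathrm{red}}(K_n(r))$ is supported in odd degrees for every integer $r>2g(K_n)$,
and $t_s(K_n)\le V_s(K_n)$ for all $s\ge 0$.
\end{enumerate}
\end{theorem}

Our parity argument is modeled on that of Ozsv\'ath and Szab\'o for plumbed $3$--manifolds \cite{OSplumbed},
which they used to obtain a similar sign condition for knots with Seifert surgeries \cite{OSSeifert}.
The use of the interval of L-space slopes \cite{RR} in a twist family is due to Baker and Motegi \cite{BM2}; see also \cite[Lemma~2.1]{BT}.

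\medskip

We turn to the circle $c$.
Suppose that $K(m)$ has a possibly degenerate Seifert fibration.
Then $c$ is a \textit{seiferter} for $(K,m)$ if it becomes a fiber \cite{DMM}.
It is a \textit{pseudo-seiferter} if it becomes a cable of a fiber whose cabling slope is the preferred longitude of $c$ \cite{Motegi}.
The hyperbolic families in \cite{Motegi} all come from seiferters, which led to the next question.

\begin{question}[{\cite[Section~9.1]{Motegi}}]
\label{which circles}
Let $K$ be a non-satellite knot such that $\{K_n\}$ contains infinitely many L-space knots.
Is $c$ a seiferter, or at least a pseudo-seiferter, for some Seifert surgery on $K$?
\end{question}

The answer is negative, even if every $K_n$ is a hyperbolic L-space knot.

\begin{theorem}[\textbf{twisting without seiferters}]
\label{no seiferter}
There are infinitely many hyperbolic links $K\cup c$ with $c$ unknotted which have the following properties.
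\begin{enumerate}
\item $K_n$ is a hyperbolic L-space knot for all integers $n$.
\item The complement of $c$ in $K(m)$ is hyperbolic for all $m\in\mathbb{Q}$.
Hence $c$ is neither a seiferter nor a pseudo-seiferter for any surgery on any $K_n$.
\item For all but finitely many $n$, every nontrivial surgery on $K_n$ is hyperbolic.
\end{enumerate}
\end{theorem}

Motegi and Tohki \cite{MT} gave the first example of a hyperbolic L-space knot without exceptional surgeries.
Our examples are $1$--bridge braids of large bridge distance.
They are L-space knots by a theorem of Greene, Lewallen and Vafaee \cite{GLV}.
We control their surgeries by a sweep-out argument of the kind used in \cite{Hartshorn, BS, BCJTT}.

These results fall short of a complete answer to Question~\ref{which knots}: we do not know whether every even knot is twistable.

In Section~\ref{even knots} we study even knots.
In Section~\ref{parity} we prove Theorems~\ref{two knots} and \ref{main} and their corollaries.
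Theorem~\ref{no seiferter} is proved in Section~\ref{circles}, which is independent of the previous two.
Section~\ref{questions} collects what remains open.

\section{Even knots}
\label{even knots}

Let $K$ be a knot of genus $g$, and let $C=\mathrm{CFK}^\infty(K)$ \cite{OSknot}.
We use a reduced model.
Thus $C$ has a basis $[x,i,j]$, where $x$ runs over a homogeneous basis of $\HFK(K)$ and $j-i$ is the Alexander grading of $x$.
No component of the differential preserves both $i$ and $j$,
and $[x,i,j]$ has the parity of the Maslov grading of $x$.
For $s\ge 0$ put
\[
D_s(K)=H_*(C\{i<0,\ j\ge s\})=D_s^{\mathrm{ev}}(K)\oplus D_s^{\mathrm{odd}}(K).
\]
This is finite dimensional, and it vanishes for $s\ge g$.

Let $A_s^+=C\{\max(i,j-s)\ge 0\}$ and $B^+=C\{i\ge 0\}$, and let $v_s:H_*(A_s^+)\to H_*(B^+)$ be induced by the projection.
The image of $H_*(C)$ in $H_*(A^+_s)$ is a submodule $\mathcal{T}_s$, the \textit{tower}.
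It is even, and $v_s$ maps it onto $H_*(B^+)=\HF(S^3)$.
By definition $V_s(K)=\dim(\mathcal{T}_s\cap\ker v_s)$.
We have $V_s(K)>0$ for $s<\tau(K)$, and $V_s(K)=0$ if $s$ is at least the slice genus of $K$; see \cite{HW}.
We call a module \textit{divisible} if $U$ acts on it surjectively.

\begin{lemma}
\label{Ds}
Let $r>2g$ be an integer.
\begin{enumerate}
\item $\dim D_s^{\mathrm{ev}}(K)-\dim D_s^{\mathrm{odd}}(K)=t_s(K)$.
\item $D_s(K^*)\cong D_s(K)$ as mod $2$ graded vector spaces.
\item $\HFo(K(r))=0$ if and only if $D_s^{\mathrm{odd}}(K)=0$ for all $s\ge 0$.
\item $\dim D_s^{\mathrm{ev}}(K)\ge V_s(K)$. Equality holds for all $s\ge 0$ if and only if $\HFe(K(r))$ is divisible,
i.e. $\mathrm{HF}^+_{\mathrm{red}}(K(r))$ is supported in odd degrees.
\end{enumerate}
In particular, the conditions on $K(r)$ in $(3)$ and $(4)$ do not depend on $r$, and $K$ is even if and only if $K^*$ is even.
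\end{lemma}

\Proof{Lemma~\ref{Ds}}
(1) A generator $x$ of Alexander grading $k$ contributes one basis element to $C\{i<0,\ j\ge s\}$ for each $i$ with $s-k\le i\le -1$.
Hence the Euler characteristic is $\sum_{k>s}(k-s)a_k$.

(2) The complex of $K^*$ is dual to $C$, with both filtrations and the grading negated.
So $D_s(K^*)$ is dual to $H_*(C\{i>0,\ j\le -s\})$.
The symmetry exchanging $i$ and $j$ identifies this with $H_*(C\{i\le -s,\ j>0\})$, which $U^{1-s}$ carries onto $D_s(K)$.
Each step preserves parity.

(3), (4) The kernel of $A_s^+\to B^+$ is $C\{i<0,\ j\ge s\}$, and $v_s$ is onto.
Hence $D_s(K)=\ker v_s$.
Since $v_s$ is already onto on $\mathcal{T}_s$, we obtain
\[
H_*(A_s^+)/\mathcal{T}_s\cong D_s(K)/(\mathcal{T}_s\cap D_s(K)),
\]
where $\mathcal{T}_s\cap D_s(K)$ is even of dimension $V_s(K)$.
By the large surgery formula \cite{OSknot},
the $\mathrm{spin}^c$ summands of $\HF(K(r))$ are the modules $H_*(A_{|s|}^+)$ with $-r/2<s\le r/2$.
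The isomorphisms preserve the relative grading and the tower, hence the parity.
Both assertions follow.
\Done{Lemma~\ref{Ds}}

\begin{proposition}
\label{properties}
An even knot $K$ of genus $g>0$ satisfies $(1)$, $(2)$ and $(3)$ of Corollary~\ref{classical}.
\end{proposition}

\Proof{Proposition~\ref{properties}}
(1) By Lemma~\ref{Ds},
\[
t_s(K)=\dim D_s(K)\ge\max\{V_s(K),\,V_s(K^*)\}.
\]
The right side is positive for $s<|\tau(K)|$.

(2) The complex $C\{i<0,\ j\ge g-1\}$ is a single copy of $\HFK(K,g)$, which is non-zero \cite{OSgenus}.
So $\HFK(K,g)$ is even and has dimension $a_g=t_{g-1}(K)$.
It has dimension one if and only if $K$ is fibered \cite{Ni}.
Finally $\frac12\Delta''_K(1)=t_0(K)+2\sum_{s>0}t_s(K)>0$.

(3) Here we use rational coefficients.
Since $C$ is defined over $\Z$, the universal coefficient theorem shows that $D_s^{\mathrm{odd}}(K)$ vanishes over $\mathbb{Q}$ as well.
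Suppose that $K=J_1\,\sharp\cdots\sharp\,J_k$ with $k\ge 2$ and each $J_i$ nontrivial, so that $g\ge 2$.
Put $P=\HFK(K,g)$ and $Q=\HFK(K,g-1)$.
As in (2), $P$ is non-zero and even.

The complex $C\{i<0,\ j\ge g-2\}$ consists of a copy of $Q$ at $(i,j)=(-1,g-2)$ and copies of $P$ at $(-1,g-1)$ and $(-2,g-2)$.
Filter it by $i+j$.
In the resulting spectral sequence, classes of $Q$ can cancel only against the two copies of $P$.
As no odd class survives,
\begin{equation}
\label{upper}
\dim Q_{\mathrm{odd}}\le 2\dim P.
\end{equation}

Let $P_i$ and $Q_i$ be the top and next-to-top groups of $J_i$.
By the K\"unneth formula \cite{OSknot},
$P=\bigotimes_i P_i$ and $Q=\bigoplus_i\bigl(Q_i\otimes\bigotimes_{l\ne i}P_l\bigr)$.
Since $P$ is even, each $P_i$ is supported in a single parity.
For a nontrivial knot whose top group has this property,
Ni \cite{Ni2} proved that the rank of the next-to-top group in Maslov grading $d-1$ is at least the rank of the top group in grading $d$, for every $d$.
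So the part of $Q_i$ with parity opposite to $P_i$ has dimension at least $\dim P_i$.
Hence $\dim Q_{\mathrm{odd}}\ge k\dim P$, and \eqref{upper} gives $k\le 2$.
\Done{Proposition~\ref{properties}}

\section{L-space surgeries and parity under twisting}
\label{parity}

The goal in this section is to prove Theorems~\ref{two knots} and \ref{main}.
We use two known results.

\smallskip

$\bullet$ If a rational homology solid torus has two L-space fillings,
then its L-space slopes form an interval which does not contain the rational longitude \cite[Theorem~1.6]{RR}.

$\bullet$ The maps in the surgery exact triangle for $\HF$ are $U$--equivariant and are induced by $2$--handle cobordisms.
For such a cobordism between rational homology $3$--spheres,
the map preserves parity if the cobordism is negative definite, and reverses parity if it is positive definite \cite{OSproperties, OSgraded}.

\Proof{Theorem~\ref{two knots}}
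Fix $n$, and let $I$ be a finite interval of integers containing $a$, $b$ and $n$.
Choose an integer $r$ so that $r_j=r+j\omega^2>2g(K_j)$ for all $j\in I$.
Let $W$ be the exterior of $c$ in $K(r)$.
Its $(-1/j)$--filling is $Y_j=K_j(r_j)$.
Let $M$ be its $0$--filling, i.e. the result of $(r,0)$--surgery on $K\cup c$.
Then $|H_1(M;\Z)|=\omega^2\ne 0$.

\begin{claim}
\label{interval}
$Y_j$ is an L-space for $a\le j\le b$.
\end{claim}

\Proof{Claim~\ref{interval}}
The manifolds $Y_a$ and $Y_b$ are L-spaces.
Parametrize the slopes on $\partial W$ as $-1/x$.
The rational longitude corresponds to $x=-r/\omega^2$, which is less than $a$ because $r_a>0$.
Hence the interval of L-space slopes contains all $x\in[a,b]$.
\Done{Claim~\ref{interval}}

Let $j,j+1\in I$.
The $\infty$--, $(-1)$-- and $0$--surgeries on the image of $c$ in $Y_j$ give an exact triangle
\[
\HF(Y_j)\xrightarrow{\ F_j\ }\HF(Y_{j+1})\xrightarrow{\ G_j\ }\HF(M)\xrightarrow{\ H_j\ }\HF(Y_j).
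\]
In $Y_j$ the rational longitude of $c$ has slope $\omega^2/r_j$.
So the first cobordism has a rational generator of square $-1-\omega^2/r_j$.
The second is obtained by attaching a $0$--framed handle along $c\subset Y_{j+1}$, and has a generator of square $-\omega^2/r_{j+1}$.
The third is the $0$--framed handle cobordism from $Y_j$ to $M$ with its orientation reversed, and has a generator of square $\omega^2/r_j$.
Thus $F_j$ and $G_j$ preserve parity, and $H_j$ reverses it.

\begin{claim}
\label{limit}
$\HFe(M)$ is divisible, and $H_j$ vanishes on it whenever $j,j+1\in I$.
\end{claim}

\Proof{Claim~\ref{limit}}
By Claim~\ref{interval}, $\HF(Y_a)$ and $\HF(Y_{a+1})$ are even and divisible.
Since $H_a$ reverses parity, it vanishes on $\HFe(M)$.
Hence $\HFe(M)$ is the image of $G_a$, and so it is divisible.
For any $j$, the image $H_j(\HFe(M))$ is therefore a divisible submodule of $\HFo(Y_j)$.
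The latter module is annihilated by a power of $U$, so the image is zero.
\Done{Claim~\ref{limit}}

It follows that, whenever $j,j+1\in I$, the triangle unrolls into an exact sequence
\begin{multline*}
0\to\HFo(Y_j)\to\HFo(Y_{j+1})\to\HFo(M)\\
\to\HFe(Y_j)\to\HFe(Y_{j+1})\to\HFe(M)\to 0.
\end{multline*}

(1) If $n\le b$, the left end shows that $\HFo(Y_n)$ injects into $\HFo(Y_b)=0$.
By Lemma~\ref{Ds}, $K_n$ is even and $t_s(K_n)=\dim D_s^{\mathrm{ev}}(K_n)\ge V_s(K_n)$.

(2) Quotients and extensions of divisible modules are divisible.
So the right end shows that $\HFe(Y_{j+1})$ is divisible if $\HFe(Y_j)$ is.
Starting from $j=a$, we see that $\HFe(Y_n)$ is divisible if $n\ge a$.
Lemma~\ref{Ds} now gives the assertion on reduced Floer homology, and
$t_s(K_n)=V_s(K_n)-\dim D_s^{\mathrm{odd}}(K_n)\le V_s(K_n)$.
\Done{Theorem~\ref{two knots}}

\Proof{Theorem~\ref{main}}
Evenness is preserved by taking mirror images (Lemma~\ref{Ds}).
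So we may assume that $K_n$ is a positive L-space knot for infinitely many $n$.
Baker and Motegi \cite{BM2} proved that if a twist family contains infinitely many tight fibered knots,
then the winding number of $K$ about $c$ equals the wrapping number.
Thus $c$ bounds a disk which meets $K$ in exactly $\omega$ points, all in the same direction, and $\omega\ge 2$.

Attaching $\omega$ oriented bands to $K_n$ near this disk, we obtain the split union of $K$ and the torus link $T_{\omega,n\omega}$.
Hence $K_n$ and $K\,\sharp\,T_{\omega,n\omega+1}$ are joined by a cobordism whose genus is bounded independently of $n$.
By \cite{OStau}, $\tau(K_n)\to-\infty$ as $n\to-\infty$.
A positive L-space knot has $\tau\ge 0$, so positive L-space knots must occur for arbitrarily large $n$.
Given any $n$, we can therefore choose $a<b$ as in Theorem~\ref{two knots} with $n\le b$, and $K_n$ is even.
\Done{Theorem~\ref{main}}

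Corollary~\ref{classical} follows from Theorem~\ref{main} and Proposition~\ref{properties}.

\Proof{Corollary~\ref{small}}
The torus knots $3_1$ and $5_1$ lie in the twist family $\{T_{2,2n+1}\}$, and $5_2$ is twistable by Example~\ref{pretzel}.
For the remaining knots $4_1$, $6_1$, $6_2$ and $6_3$, the coefficients $(a_g,\dots,a_0)$ are
$(-1,3)$, $(-2,5)$, $(-1,3,-3)$ and $(1,-3,5)$, respectively.
The first three have $a_g<0$, and the last has $t_0=-1$.
By Corollary~\ref{classical} none of them is twistable.
\Done{Corollary~\ref{small}}

\Proof{Corollary~\ref{two-bridge}}
Let $K=B(b_1,\dots,b_{2g})$ be twistable, and put $\beta=b_1\cdots b_{2g}$.
There is a Seifert matrix $S$ of $K$ with diagonal entries $b_i$, superdiagonal entries $1$, and all other entries $0$.
With $u=t^{1/2}-t^{-1/2}$ we get
\[
\Delta_K(t)=\det(t^{1/2}S-t^{-1/2}S^T)
=\beta\Bigl(u^{2g}+\sum_{i=1}^{2g-1}\frac{u^{2g-2}}{b_ib_{i+1}}+\cdots\Bigr).
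\]
So $\beta=a_g>0$ by Corollary~\ref{classical}(2), which is the assertion when $g=1$.
If $g\ge 2$, then
\[
t_{g-2}(K)=a_{g-1}+2a_g=\beta\Bigl(1-\sum_{i=1}^{2g-1}e_i\Bigr),
\quad\text{where } e_i=1-\frac{1}{b_ib_{i+1}}\ge 0.
\]
If $b_ib_{i+1}<0$, then $e_i>1$ and $t_{g-2}(K)<0$, contradicting Corollary~\ref{classical}(1).
So we may assume that all $b_i$ are positive.
Then $S+S^T$ is definite.
Since $K$ is alternating, $|\tau(K)|$ is half the absolute value of its signature \cite{OStau}, so $|\tau(K)|=g$.
Corollary~\ref{classical}(1) now gives $t_{g-2}(K)>0$, i.e. $\sum e_i<1$.
Each non-zero $e_i$ is at least $1/2$, so at most one is non-zero.
Hence $b_2=\cdots=b_{2g-1}=1$, and $b_1=1$ or $b_{2g}=1$.
\Done{Corollary~\ref{two-bridge}}

\begin{example}
The knot $6_3$ and its mirror image have slice genus one, so $t_0=-1<V_0$ and $t_1=1>V_1=0$.
Thus they satisfy neither conclusion of Theorem~\ref{two knots}.
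A twist family with $\omega\ne 0$ which contains $6_3$ therefore has at most one positive and at most one negative L-space knot.
\end{example}

\section{Twisting circles which are not seiferters}
\label{circles}

In this section we prove Theorem~\ref{no seiferter}.

Let $c$ be an unknot and $V=S^3-\mathrm{int}N(c)$.
A torus $T$ parallel to $\partial V$ splits $V$ into a solid torus $V_1$ and a collar $V_2\cong T\times[0,1]$.
Identify $T$ with $\mathbb{R}^2/\Z^2$ so that the horizontal circles are meridians of $V_1$.
Let $\delta$ be the straight segment from $z=(0,0)$ to $w=(1/2,0)$.
The matrix
\[
A=\begin{pmatrix}5&2\\2&1\end{pmatrix}
\]
defines an Anosov map of $T$ which fixes $z$ and $w$.
For $k\ge 1$, the arc $\gamma=A^k(\delta)$ is an embedded straight segment from $z$ to $w$ which is not horizontal.
Push the interior of $\delta$ into $V_1$ and that of $\gamma$ into $V_2$, and let $K$ be the resulting knot.

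Up to isotopy, $K$ is the union of an arc in $\partial V$ transverse to the meridians and an arc in a meridian disk.
That is, $K$ is a $1$--bridge braid in $V$.
Its winding number $\omega$ is the second coordinate of $A^k(1/2,0)\in\mathbb{R}^2$, which tends to $\infty$ with $k$.
Each $K_n$ is a $1$--bridge braid in a Heegaard solid torus of $S^3$.
Every such knot is an L-space knot \cite{GLV}.

Put $X=V-\mathrm{int}N(K)$, and let $\Sigma=T\cap X$, a twice-punctured torus.
Let $d$ be the distance in the arc and curve graph of $\Sigma$.
Its vertices are the isotopy classes of essential arcs and non-peripheral essential circles,
and two vertices are adjacent if they have disjoint representatives.
We regard $\delta$ and $\gamma$ as vertices.
Since $A$ induces a pseudo-Anosov map of $\Sigma$, we have $d(\delta,A^k(\delta))\to\infty$ \cite{MM}.
From now on we assume that $k$ is so large that
\begin{equation}
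\label{far}
d(\delta,\gamma)\ge 19.
\end{equation}

The following lemma is standard; compare \cite{Saito}.

\begin{lemma}
\label{disks}
Let $Z$ be a solid torus bounded by $T$, or a product $T\times[0,1]$ with $T=T\times\{0\}$.
Let $\varepsilon\subset T$ be an arc from $z$ to $w$, let $\varepsilon'\subset Z$ be its push-in, and put $H=Z-\mathrm{int}N(\varepsilon')$.
\begin{enumerate}
\item If a non-peripheral essential circle $\alpha\subset\Sigma$ bounds a disk in $H$, then $d(\alpha,\varepsilon)\le 2$.
\item If an arc $\alpha\subset\Sigma$ and a spanning arc of the annulus $H\cap N(\varepsilon')$ together bound a disk in $H$,
then $d(\alpha,\varepsilon)\le 3$.
\end{enumerate}
\end{lemma}

\Proof{Lemma~\ref{disks}}
(1) If $Z$ is a solid torus, let $E$ be a meridian disk which misses the disk between $\varepsilon$ and $\varepsilon'$.
Otherwise let $E$ be the frontier of a regular neighborhood of that disk.
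In both cases $\partial E$ is essential in $\Sigma$ and misses $\varepsilon$.
So it suffices to show that $\alpha$ misses $\partial E$ when the two are in minimal position.

Suppose not.
Let $D$ be a disk bounded by $\alpha$ which meets $E$ only in arcs.
Take an outermost subdisk $D'\subset D$, and put $\alpha'=D'\cap\alpha$.
Let $\Sigma'$ be $\Sigma$ compressed along $E$, and let $E_\pm\subset\Sigma'$ be the two copies of $E$,
labeled so that $\partial\alpha'\subset\partial E_+$.
The manifold $H$ cut along $E$ is the product $\Sigma'\times[0,1]$.
Hence $\partial D'$ bounds a disk in $\Sigma'$, and $\alpha'$ cuts off a disk $B$ from $\Sigma'-\mathrm{int}E_+$.
By minimal position $B$ contains $E_-$.

If $Z$ is a product this is impossible, because $E_+$ and $E_-$ lie in different components of $\Sigma'$.
If $Z$ is a solid torus, each subarc of $\alpha$ leaving $\partial E_-$ stays in $B$,
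and by minimal position it ends on $\partial E_+$.
Counting $\alpha'$ as well, we find more endpoints on $\partial E_+$ than on $\partial E_-$, a contradiction.

(2) The frontier of a regular neighborhood of the union of the disk and the annulus is a disk in $H$.
Its boundary is a non-peripheral essential circle in $\Sigma$ disjoint from $\alpha$.
Apply (1) to this circle.
\Done{Lemma~\ref{disks}}

\begin{lemma}
\label{hyperbolic}
Each $K_n$ is a hyperbolic knot, and $K\cup c$ is a hyperbolic link.
\end{lemma}

\Proof{Lemma~\ref{hyperbolic}}
After the $n$--twist, $T$ is a Heegaard torus of $S^3$ which splits $K_n$ into push-ins of $\delta$ and $\gamma$.
By Lemma~\ref{disks}(1) and \eqref{far}, this bridge position has distance at least $15$.
A knot with a bridge position of distance at least $3$ is hyperbolic \cite{BS}.

The knot $K$ is a closed braid in $V$.
If the braid were periodic, then $X$ would be Seifert fibered and no $K_n$ would be hyperbolic.
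If it were reducible, then $K$ would lie with winding number at least two in a neighborhood of a closed braid with at least two strands.
That braid becomes knotted after enough twists, so $K_n$ would be a satellite knot for large $n$.
Hence the braid is pseudo-Anosov and $X$ is hyperbolic \cite{Thurston}.
\Done{Lemma~\ref{hyperbolic}}

\begin{proposition}
\label{surfaces}
Let $S\subset X$ be a connected, orientable, incompressible and $\partial$--incompressible surface.
Suppose that $S$ has $p\ge 1$ boundary components on $\partial N(K)$, whose slope has distance $\Delta\ge 1$ from the meridian.
Then $\chi(S)\le-\frac32\Delta p$.
\end{proposition}

\Proof{Proposition~\ref{surfaces}}
Let $\mu_i$ be a meridian of $K$ in $\partial N(K)\cap\mathrm{int}V_i$.
Let $\Gamma_1$ be the union of $\mu_1$, a core of $V_1$ and an arc joining them.
Let $\Gamma_2$ be the union of $\mu_2$, $\partial V$ and an arc joining them.
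We choose these so that $X-(\Gamma_1\cup\Gamma_2)=\Sigma\times(0,1)$.
The levels $\Sigma_t=\Sigma\times\{t\}$ are bounded by meridians, and converge to $\Gamma_1$ as $t\to 0$ and to $\Gamma_2$ as $t\to 1$.

Isotope $S$ so that $\partial S$ is transverse to all these meridians and $S$ is transverse to $\Gamma_1\cup\Gamma_2$.
Arrange also that $t$ restricts to a Morse function on $S-(\Gamma_1\cup\Gamma_2)$ with finitely many critical points, at distinct levels.
For a regular value $t$, the intersection $S\cap\Sigma_t$ consists of $\Delta p$ arcs and some circles.

\begin{claim}
\label{essential}
Every arc of $S\cap\Sigma_t$ is essential in $\Sigma_t$.
\end{claim}

\Proof{Claim~\ref{essential}}
Otherwise take an outermost inessential arc.
Since $S$ is incompressible and $\partial$--incompressible, this arc cuts off a disk from $S$ as well as from $\Sigma_t$.
The two disks give a null-homotopy in $X$ of a loop made of a subarc of a meridian and a subarc of $\partial S$.
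The latter subarc is transverse to the meridians, so the loop runs a non-zero number of times along $K$.
This is impossible, because $K$ has infinite order in $H_1(V;\Z)$.
\Done{Claim~\ref{essential}}

Choose an arc $\alpha_t\subset S\cap\Sigma_t$, depending continuously on $t$ in each interval of regular values.
Since $S$ is two-sided, the intersections just below and just above a critical level can be isotoped in $\Sigma$ to be disjoint.
Hence $\alpha_t$ moves a distance at most $1$ when $t$ passes a critical value.
For $t$ near $0$, the arc $\alpha_t$ cuts off a small half-disk of $S$ around a point of $\partial S\cap\mu_1$.
So $d(\alpha_t,\delta)\le 3$ by Lemma~\ref{disks}(2).
Similarly $d(\alpha_t,\gamma)\le 3$ for $t$ near $1$.
By \eqref{far} there are regular values $t_0<t_1<t_2<t_3$ such that
\begin{equation}
\label{levels}
d(\alpha_{t_j},\delta)=5+3j,\quad\text{and hence}\quad d(\alpha_{t_j},\gamma)\ge 5 \qquad (0\le j\le 3).
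\end{equation}

\begin{claim}
\label{good}
A component of $S\cap\Sigma_{t_j}$ which cuts off a disk from $S$ is a circle bounding a disk in $\Sigma_{t_j}$.
\end{claim}

\Proof{Claim~\ref{good}}
Suppose not.
Among the components violating the claim, take one, $\alpha$, whose disk $D\subset S$ is minimal under inclusion.
The interior of $D$ meets $\Sigma_{t_j}$ only in circles which bound disks in $\Sigma_{t_j}$.
After cutting and pasting along these, $D$ lies on one side of $\Sigma_{t_j}$.
If $\alpha$ is a circle, it is not peripheral, since a meridian of $K$ is non-zero in $H_1(X;\Z)$.
If $\alpha$ is an arc, the rest of $\partial D$ is a subarc of $\partial S$ which spans one of the two annuli of $\partial N(K)-\partial\Sigma_{t_j}$.
By Lemma~\ref{disks}, $\alpha$ lies within distance $3$ of $\delta$ or $\gamma$.
Since $d(\alpha,\alpha_{t_j})\le 1$, this contradicts \eqref{levels}.
\Done{Claim~\ref{good}}

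As $S$ is incompressible and $X$ is irreducible, an isotopy of $S$ removes the circles which bound disks in the four levels.
It does not change the arcs.
Now cut $S$ along the four levels.
For each piece $R$, let $e(R)$ be the number of arcs of intersection in $\partial R$, and put $\iota(R)=\chi(R)-e(R)/2$.
Then $\chi(S)=\sum_R\iota(R)$.
By Claim~\ref{good} no piece is a disk with $e(R)\le 1$, so $\iota(R)\le 0$ for all $R$.

Consider a piece $R$ in $\Sigma\times[t_j,t_{j+1}]$.
The subarcs of $\partial S$ in $\partial R$ run from one of the two levels to the other.
So the arcs of intersection alternate between the two levels along $\partial R$, and $e(R)$ is even.
If $R$ were a disk with $e(R)=2$, its two arcs would be homotopic, hence isotopic, in $\Sigma$.
Then $d(\alpha_{t_j},\alpha_{t_{j+1}})\le 2$, contradicting \eqref{levels}.
Thus $\chi(R)\le 0$ or $e(R)\ge 4$, and in either case $\iota(R)\le-e(R)/4$.
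The numbers $e(R)$ for the pieces in $\Sigma\times[t_j,t_{j+1}]$ add up to $2\Delta p$.
So these pieces contribute at most $-\Delta p/2$ to $\chi(S)$.
Summing over $j=0,1,2$ gives the result.
\Done{Proposition~\ref{surfaces}}

\Proof{Theorem~\ref{no seiferter}}
Take the links $K\cup c$ above for all large $k$.
They are hyperbolic by Lemma~\ref{hyperbolic}, and their linking numbers are unbounded.

(1) This follows from \cite{GLV} and Lemma~\ref{hyperbolic}.

(2) Let $W=K(m)-\mathrm{int}N(c)$, a Dehn filling of $X$ along a non-meridional slope on $\partial N(K)$.
Suppose that $W$ is not hyperbolic.
By \cite{Thurston} it contains an essential sphere, disk, annulus or torus.
Take the first type in this list which occurs.
Choose $\widehat S$ of that type so that it meets the filling solid torus in the least number $p$ of meridian disks.
Since $X$ is hyperbolic, $p\ge 1$.

By the minimality of $p$, the surface $S=\widehat S\cap X$ is incompressible.
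It is not a $\partial$--parallel annulus, for then $\widehat S$ would be a sphere bounding a ball.
Since $X$ is irreducible and $\partial X$ consists of tori, $S$ is also $\partial$--incompressible.
But $\chi(S)=\chi(\widehat S)-p\ge-p$, which contradicts Proposition~\ref{surfaces}.
Hence $W$ is hyperbolic.

The exterior of the twisting circle in $K_n(m+n\omega^2)$ is the same manifold $W$.
The exterior of a fiber, or of a cable of a fiber, in a possibly degenerate Seifert fibration is never hyperbolic.
So $c$ is neither a seiferter nor a pseudo-seiferter.

(3) By Thurston's hyperbolic Dehn surgery theorem \cite{Thurston},
there is a finite set of slopes on each component of $\partial X$ such that every filling of $X$ avoiding these sets is hyperbolic.
Let $m_1,\dots,m_l$ be the non-meridional slopes in the set for $\partial N(K)$.
By (2), filling $X$ along $m_i$ gives a hyperbolic manifold, which has only finitely many non-hyperbolic fillings.
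Thus only finitely many slopes on $\partial N(c)$ occur in a non-hyperbolic filling of $X$ together with a non-meridional slope on $\partial N(K)$.
If $-1/n$ is none of them, then every nontrivial surgery on $K_n$ is hyperbolic.
\Done{Theorem~\ref{no seiferter}}

\section{Questions}
\label{questions}

\subsection{Characterization of twistable knots.}

Theorem~\ref{main} gives a necessary condition, and we know no other.

\begin{question}
Is every even knot twistable?
In particular, which of the two-bridge knots listed in Corollary~\ref{two-bridge} are twistable?
\end{question}

L-space knots are even, so the following special case is also left open.

\begin{question}
Is every L-space knot twistable?
\end{question}

\subsection{Composite members.}

An L-space knot is prime \cite{Kr}, whereas Corollary~\ref{classical}(3) allows a twistable knot to have two summands.
They cannot both be positive L-space knots.
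Indeed, a nontrivial L-space knot has leading Alexander coefficients $1,-1$ \cite{HeddenWatson},
so such a sum of genus $g$ has $\tau=g$ and $t_{g-2}=0$, contrary to Corollary~\ref{classical}(1).

\begin{question}
Is a composite twistable knot always the sum of a positive L-space knot and a negative L-space knot?
\end{question}

\end{document}
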